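\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\1}{{\bf 1}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{Mthm}{Main Theorem}

\begin{document}

\title[Non-degenerate hypersurfaces]
{A short proof of inversion of adjunction for non-degenerate
hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ambro's theorem that a normal
non-degenerate hypersurface singularity $X$ and the pair
$(\bC^{n+1},X)$ have the same minimal log discrepancy. The main step
is an extremal choice of a lattice point in a box.
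\end{abstract}

\maketitle

\setcounter{section}{-1}


\section{Introduction}


\footnotetext[1]{2020 Mathematics Subject Classification.
Primary: 14B05. Secondary: 14E30, 14M25.}

The {\em minimal log discrepancy} $a(P;V,B)$ of a log variety $(V,B)$
at a point $P$ is the infimum of the log discrepancies of the divisors
lying over $P$. {\em Precise inversion of adjunction}, proposed by
V.V. Shokurov and J. Koll\'ar, asks whether this invariant of a
hypersurface can be computed on the ambient space. The purpose of this
note is to give a short, self-contained proof of the following result
of F. Ambro~\cite{Am}:

\begin{Mthm}
For a normal hypersurface germ $0\in X\subset\bC^{n+1}$ with a
non-degenerate equation, the following hold:
\begin{itemize}
 \item[(i)] $a(0;X)=a(0;\bC^{n+1},X)$.
 \item[(ii)] $a(0;X)\le n$, with equality exactly when $X$ is
 nonsingular.
\end{itemize}
\end{Mthm}

The singularity need not be isolated or log canonical. Ambro's proof
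uses a toric log resolution to reduce (i) to a statement about the
minimum of a piecewise linear function $\varphi$ on the Newton fan.
He then studies the cone on which $\varphi$ vanishes, perturbs the
boundary, and distinguishes several cases. Toric resolution is also
used in~\cite{ELW}, for the global minimal log discrepancy of cyclic
quotients of such hypersurfaces. Ein, Musta\c{t}\u{a} and
Yasuda~\cite{EMY} removed the non-degeneracy assumption (see
also~\cite{EM}), by describing minimal log discrepancies through
motivic integration on singular varieties. For dlt pairs, precise
inversion of adjunction is deduced in~\cite{GNS} from lower
semi-continuity, which is proved in the preprint~\cite{La} by motivic
integration on stacks. It fails for general log varieties~\cite{NS}.

The proof below needs no log resolution, no analysis of the Newton
fan and no arc spaces. We keep Ambro's plan, which is to look for a
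weight with small $\varphi$ whose initial form is not a monomial. We
also keep his device of raising one coordinate of a weight by one
\cite[Lemma 2.2]{Am}. The new point is to fix beforehand a weight $b$
whose initial form is not a monomial, and to move only among the
weights below $b$. This settles the combinatorial problem in a few
lines (Proposition~\ref{box}). The idea was suggested by
\cite[\S 3]{EMY}, where one checks that a set of arcs meets the arc
space of $X$ before counting the equations of the intersection.

The rest consists of two computations with differential forms
(Lemmas~\ref{lower} and~\ref{upper}). They are of a classical kind
(cf.~\cite{Ko,Va,Re}), and the second corresponds to
\cite[Lemma 3.1]{Am}. We prove both in full.


\section{Preliminary}


Let $X:(f=0)\subset\bC^{n+1}$, $n\ge1$, be a normal germ at $0$, where
$f=\sum_m c_mx^m$ is a reduced convergent power series in
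$x_0,\ldots,x_n$. The form $\Omega$ below generates
${\mathcal O}(K_{\bC^{n+1}}+X)$. Since $X$ is normal, its residue
$\omega$ generates ${\mathcal O}(K_X)$:
$$
\Omega=\frac{dx_0\wedge\cdots\wedge dx_n}{f},\qquad
\partial_if\cdot\omega=(-1)^i\bigwedge_{j\ne i}dx_j\Big|_X .
$$
Let $V$ be $\bC^{n+1}$ or $X$. A {\em divisor over} $0\in V$ is a prime
divisor $E$ on a normal proper modification of $V$, whose image in $V$
is $0$. Its {\em log discrepancy} is
$$
a(E)=1+\ord_E\Omega \quad\text{or}\quad a(E)=1+\ord_E\omega,
$$
respectively. The infima of these numbers are $a(0;\bC^{n+1},X)$ and
$a(0;X)$. We use two standard facts.

\begin{itemize}
\item[(A)] {\em A form
$\frac{dh_1}{h_1}\wedge\cdots\wedge\frac{dh_r}{h_r}$, with $h_j$
non-zero meromorphic functions, has at most a simple pole along any
prime divisor $E$.} Indeed, let $t$ be an equation of $E$ at a general
point. Each factor is the sum of a regular form and an integer
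multiple of $dt/t$, and $dt\wedge dt=0$.

\item[(B)] {\em If a divisor $E$ over $0\in V$ has $a(E)<0$, the
corresponding infimum is $-\infty$} (cf.~\cite[Corollary 2.31]{KM}).
Indeed, $\dim V\ge2$, since normal curves are nonsingular. Blow up a
general hypersurface of $E$, and then repeatedly the intersection of
the last exceptional divisor with the proper transform of $E$. The
$k$-th divisor so obtained has log discrepancy $k\,a(E)+1$.
\end{itemize}

A {\em weight} is a vector $w\in\bZ_{>0}^{n+1}$. We write
$|w|=\sum_i w_i$, and $w\le v$ if $w_i\le v_i$ for all $i$. The
standard basis of $\bZ^{n+1}$ is $e_0,\ldots,e_n$. The {\em order} and
the {\em initial form} of $f$ with respect to $w$ are
$$
l(w)=\min_{m\in\Supp(f)}(w,m),\qquad f_w=\sum_{(w,m)=l(w)}c_mx^m .
$$
The initial forms are exactly the polynomials cut out from $f$ by the
compact faces of its Newton polyhedron. The substitution
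$x_j=t^{w_j}u_j$, $0\le j\le n$, gives
\begin{equation}\label{expand}
\begin{aligned}
f&=t^{l(w)}\bigl(f_w(u)+O(t)\bigr),\\
x_i\partial_if&=t^{l(w)}\bigl(u_i\,\partial_if_w(u)+O(t)\bigr).
\end{aligned}
\end{equation}

\begin{defn}
We say that $f$ is {\em non-degenerate} if, for every weight $w$, the
polynomials $f_w,\partial_0f_w,\ldots,\partial_nf_w$ have no common
zero in $(\bC^*)^{n+1}$.
\end{defn}

Suppose that some $x_i$ divides $f$. A normal germ is irreducible, so
$X$ is then a hyperplane, and a linear change of coordinates gives it
the non-degenerate equation $x_0+x_1=0$. We may therefore assume from
now on that {\em no $x_i$ divides $f$}. In particular, no $x_i$
vanishes identically on $X$.


\section{The log discrepancy function}


Following~\cite{Am}, we consider the function on weights
$$
\varphi(w)=|w|-l(w).
$$
We call a weight $w$ {\em proper} if $f_w$ has at least two terms. For
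a positive integer $k$ we have $f_{kw}=f_w$ and
$\varphi(kw)=k\varphi(w)$.

\begin{prop}\label{box}
For every weight $w$ there is a proper weight $v$ with
$\varphi(v)\le\varphi(w)$.
\end{prop}

\begin{proof}
We first find a proper weight $b\ge w$, with no condition on
$\varphi(b)$. We may assume that $f_w=c_px^p$ is a monomial. Since
$f(0)=0$, some $p_i$ is positive. Set
$$
s=\min\Bigl\{\frac{(w,q-p)}{p_i-q_i}\ ;\ q\in\Supp(f),\
q_i<p_i\Bigr\}.
$$
The minimum exists: the set is non-empty because $x_i\nmid f$, and it
consists of positive fractions with denominators at most $p_i$. Then
$(w+se_i,q-p)\ge0$ for all $q\in\Supp(f)$, with equality for some
$q\ne p$. Clearing the denominator of $w+se_i$ gives $b$.

Now consider the finite, non-empty set of weights $v$ such that
$$
w\le v\le b,\qquad \varphi(v)\le\varphi(w),
$$
and choose one with $|v|$ maximal. We claim that $v$ is proper. Suppose
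instead that $f_v=c_mx^m$. Since $b$ is proper, $f_b$ has a term with
exponent $m'\ne m$, and
$$
(b,m)\ge(b,m')\ge(v,m')>(v,m).
$$
Hence there is an index $j$ with $b_j>v_j$ and $m_j\ge1$. Every
$q\in\Supp(f)$ satisfies
$$
(v+e_j,q)\ge l(v)+1.
$$
For $q=m$ this holds because $m_j\ge1$, and for $q\ne m$ because
$(v,q)$ is an integer larger than $l(v)$. Thus
$\varphi(v+e_j)\le\varphi(v)$ and $v+e_j\le b$, which contradicts the
choice of $v$.
\end{proof}

The bound $b$ is what makes the argument terminate. For the normal
threefold $x_0^3+x_1^3x_3+x_2^3x_3^2=0$, start from $v=(1,1,1,1)$ and
raise $v_0,v_1,v_2$ cyclically. Each step raises the weight of a
variable dividing $f_v$ and keeps $\varphi(v)=1$, yet no proper weight
is ever reached.


\section{Inversion of Adjunction}


In this section $f$ is non-degenerate.

\begin{lem}\label{lower}
Let $E$ be a divisor over $0\in\bC^{n+1}$ or over $0\in X$, and let
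$w$ be the weight with $w_i=\ord_E x_i$. Then $a(E)\ge\varphi(w)$.
\end{lem}

\begin{proof}
At a general point of $E:(t=0)$ we have $x_i=t^{w_i}u_i$, where the
$u_i$ are units. By~\eqref{expand} and non-degeneracy, one of the
functions $f,x_0\partial_0f,\ldots,x_n\partial_nf$ has order exactly
$l(w)$ along $E$. If $E$ lies over $X$, this function is not $f$,
which vanishes on $X$. We apply (A) to the appropriate one of the
identities
\begin{align*}
\frac{f}{x_0\cdots x_n}\,\Omega&=\bigwedge_{j}\frac{dx_j}{x_j},\\
\frac{x_i\partial_if}{x_0\cdots x_n}\,\Omega
 &=\pm\frac{df}{f}\wedge\bigwedge_{j\ne i}\frac{dx_j}{x_j},\\
\frac{x_i\partial_if}{x_0\cdots x_n}\,\omega
 &=\pm\bigwedge_{j\ne i}\frac{dx_j}{x_j}\Big|_X .
\end{align*}
In each case we obtain $l(w)-|w|+a(E)-1\ge-1$.
\end{proof}

\begin{lem}\label{upper}
Let $w$ be a primitive proper weight. There are divisors $E$ over
$0\in\bC^{n+1}$ and $F$ over $0\in X$ with $a(E)=a(F)=\varphi(w)$.
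\end{lem}

\begin{proof}
Complete $w$ to a basis $w,w^1,\ldots,w^n$ of $\bZ^{n+1}$. The map
$$
\pi:\bC\times(\bC^*)^n\to\bC^{n+1},\qquad
x_i=t^{w_i}y_1^{w^1_i}\cdots y_n^{w^n_i}
$$
is an open chart of the $w$-weighted blow-up. It contracts $E:(t=0)$
to $0$, and is an isomorphism of tori on $(t\ne0)$.
By~\eqref{expand}, there is a function $g$, holomorphic near $E$, such
that
$$
\pi^*f=t^{l(w)}g(t,y),\qquad \pi^*f_w=t^{l(w)}g(0,y).
$$
Since $\pi^*\bigwedge_i\frac{dx_i}{x_i}
=\pm\frac{dt}{t}\wedge\bigwedge_j\frac{dy_j}{y_j}$, we have
$$
\pi^*\Omega=(\text{unit})\cdot t^{\varphi(w)-1}\,
\frac{dt\wedge dy_1\wedge\cdots\wedge dy_n}{g}.
$$
As $g(0,y)\not\equiv0$, this shows that $a(E)=\varphi(w)$.

Since $w$ is proper, the Laurent polynomial $g(0,y)$ is not a
monomial, so it vanishes at some point $P\in E=(\bC^*)^n$. By
non-degeneracy, one of its partial derivatives is non-zero at $P$, say
the one with respect to $y_1$. Then $g,t,y_2,\ldots,y_n$ are local
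coordinates near $P$, in which the proper transform $X'$ of $X$ is
$(g=0)$. Taking the residue of $\pi^*\Omega$ along $X'$, we obtain
$$
(\pi|_{X'})^*\omega=(\text{unit})\cdot t^{\varphi(w)-1}\,
dt\wedge dy_2\wedge\cdots\wedge dy_n .
$$
Thus the component $F$ of $E\cap X'$ through $P$ defines a divisor
over $0\in X$ with $a(F)=\varphi(w)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(i): Let $\alpha$ be either of the numbers $a(0;X)$ and
$a(0;\bC^{n+1},X)$. We show that $\alpha=\inf\varphi$.
Lemma~\ref{lower} gives $\alpha\ge\inf\varphi$.

Conversely, let $w$ be any weight. By Proposition~\ref{box}, there are
a primitive proper weight $v$ and an integer $k\ge1$ with
$k\varphi(v)\le\varphi(w)$. Lemma~\ref{upper} provides a divisor with
log discrepancy $\varphi(v)$. If $\varphi(v)\ge0$, then
$\alpha\le\varphi(v)\le k\varphi(v)$. If $\varphi(v)<0$, then
$\alpha=-\infty$ by (B). In both cases $\alpha\le\varphi(w)$.

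(ii): For the weight $\1=(1,\ldots,1)$ we obtain
$$
a(0;X)\le\varphi(\1)=n+1-\mult_0(f)\le n,
$$
and the last inequality is strict if $X$ is singular. If $X$ is
nonsingular, with coordinates $z_1,\ldots,z_n$ centered at $0$, then
$\omega$ is a unit times $z_1\cdots z_n\bigwedge_i\frac{dz_i}{z_i}$.
By (A), every divisor $F$ over $0\in X$ has
$a(F)\ge\sum_i\ord_Fz_i\ge n$. Hence $a(0;X)=n$.
\end{proof}


\begin{thebibliography}{EMY}

\bibitem[Am]{Am} F. Ambro,
{\em Inversion of adjunction for non-degenerate hypersurfaces},
Manuscripta Math. {\bf 111} (2003), 43--49. Statements are numbered as
in the 2001 preprint, arXiv:math/0108168.

\bibitem[EM]{EM} L. Ein and M. Musta\c{t}\u{a},
{\em Inversion of adjunction for local complete intersection
varieties}, Amer. J. Math. {\bf 126} (2004), 1355--1365.

\bibitem[EMY]{EMY} L. Ein, M. Musta\c{t}\u{a} and T. Yasuda,
{\em Jet schemes, log discrepancies and inversion of adjunction},
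Invent. Math. {\bf 153} (2003), 519--535.

\bibitem[ELW]{ELW} L. Esser, J. Liu and C. Wang,
{\em Exceptional Fano varieties with small minimal log discrepancy},
arXiv:2406.03570.

\bibitem[GNS]{GNS} Y. Gongyo, Y. Nakamura and K. Shibata,
{\em Lower semi-continuity of minimal log discrepancies implies
precise inversion of adjunction for dlt pairs}, arXiv:2612.20564.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori,
{\em Birational geometry of algebraic varieties},
Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem[Ko]{Ko} A.G. Kouchnirenko,
{\em Poly\`edres de Newton et nombres de Milnor},
Invent. Math. {\bf 32} (1976), 1--31.

\bibitem[La]{La} A. Landi,
{\em Minimal log discrepancies are lower semicontinuous and bounded},
arXiv:2611.30971.

\bibitem[NS]{NS} Y. Nakamura and K. Shibata,
{\em A counterexample to the PIA conjecture for minimal log
discrepancies}, Duke Math. J. {\bf 175} (2026), 1715--1736.

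\bibitem[Re]{Re} M. Reid,
{\em Young person's guide to canonical singularities},
Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. {\bf 46},
Part 1, Amer. Math. Soc., 1987, 345--414.

\bibitem[Va]{Va} A.N. Varchenko,
{\em Zeta-function of monodromy and Newton's diagram},
Invent. Math. {\bf 37} (1976), 253--262.

\end{thebibliography}

\end{document}
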